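\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\hH}{\widehat{\mathcal{H}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\title[Simple modulo $p$ Hecke modules for Kac--Moody groups]{Simple modulo $p$ modules of pro-$p$-Iwahori Hecke algebras of reductive and Kac--Moody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify the simple modules in characteristic $p$ of the pro-$p$-Iwahori Hecke algebra of a split Kac--Moody group over a local field, in terms of supersingular modules. The generalized Cartan matrix and the coefficient field are arbitrary, and no finiteness condition is imposed on the modules. The same proof applies to all connected reductive groups, where it gives Abe's classification, and to tame covers of split reductive groups. For loop groups the classification reduces entirely to supersingular modules attached to finite root systems.
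\end{abstract}
\maketitle

\section{Introduction}
Let $F$ be a non-archimedean local field of residue characteristic $p$, let $C$ be a field of characteristic $p$, and let $\cH$ be the pro-$p$-Iwahori Hecke algebra over $C$ of a connected reductive $F$-group $G$. For algebraically closed $C$, Abe \cite[Theorem~1.1]{Abe} parametrized the simple $\cH$-modules by triples made of a supersingular module of a Levi subgroup and two parabolic subgroups. Henniart and Vign\'eras \cite{HV} removed the assumption on $C$. The supersingular modules were determined by Ollivier \cite{Oll14} and Vign\'eras \cite{Vig17}.

Iwahori Hecke algebras also exist for Kac--Moody groups over $F$, by the work of Braverman, Kazhdan and Patnaik \cite{BKP} for loop groups and of Bardy-Panse, Gaussent and Rousseau \cite{BGR} in general. Their principal series have been studied in characteristic zero; see for instance \cite{HebK}. To our knowledge their simple modules in characteristic $p$ have not been described. In this paper we extend Abe's theorem to these groups, at the pro-$p$-Iwahori level.

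To state the result, let $G$ be either a connected reductive group or a split Kac--Moody group over $F$. In the second case $\cH$ is defined in subsection~\ref{ss:KM}. Modules are right modules. Let $\Delta$ be the set of simple roots. For $J\subset\Delta$, let $\cH_J$ be the Hecke algebra of the corresponding Levi subgroup and $\cH_J^+$ its positive subalgebra. Let $\Lambda'_\alpha(1)$ be the image, in the pro-$p$-Iwahori Weyl group, of the intersection of the minimal Levi subgroup with the group generated by the root subgroups for $\pm\alpha$. For an $\cH_J$-module $\sigma$ put
\[
\Delta(\sigma)=J\cup\{\alpha\in\Delta\mid \pr{J}{\check\alpha}=0,\ \Lambda'_\alpha(1)\text{ acts trivially on }\sigma\}.
\]
A \emph{triple} $(J,\sigma,K)$ consists of
\begin{itemize}
\item a subset $J\subset\Delta$;
\item a supersingular $\cH_J$-module $\sigma$ which is simple over $\cH_J^+$;
\item a subset $K$ with $J\subset K\subset\Delta(\sigma)$ such that $K\setminus J$ is of finite type.
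\end{itemize}
To a triple we attach an explicit subquotient $I(J,\sigma,K)$ of the parabolic induction $I_J(\sigma)$.

\begin{thm}\label{thm:intro}
The modules $I(J,\sigma,K)$ are simple. Every simple $\cH$-module is isomorphic to one of them, and it determines $J$, $K$ and the isomorphism class of $\sigma$.
\end{thm}

A simple supersingular $\cH_J$-module is automatically simple over $\cH_J^+$ if $J$ is of finite type, if $J=\Delta$, or if $C$ is uncountable. For reductive $G$ the theorem is therefore that of \cite{Abe,HV}; see Remark~\ref{rem:Abe}. The condition on $K\setminus J$ is new. For example, when $\Delta$ is of affine type, the principal series induced from the trivial character has length $2^{\#\Delta}-1$ instead of $2^{\#\Delta}$.

The supersingular modules in infinite type are described by the next theorem. Let $\cH^0$ be the subalgebra of functions supported on the product of $G(\cO)$ and the center of $G$, where $\cO$ is the ring of integers of $F$.

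\begin{thm}\label{thm:intross}
Assume that no component of $\Delta$ is of finite type. Then $\cH^0$ is also a quotient of $\cH$, and the simple supersingular $\cH$-modules are exactly the simple $\cH^0$-modules. If $\Delta$ is of affine type or has two elements, these are finite-dimensional, and they are in turn classified by triples for a finite root system.
\end{thm}

We prove Theorem~\ref{thm:intro} for every algebra with a suitable Bernstein presentation (Theorem~\ref{thm:main}). This generality is needed for $\cH^0$. It also includes the Hecke algebras of tame covers of split reductive groups \cite{GGK}; the double cover of $\mathrm{GL}_2(\mathbb{Q}_p)$ was treated by Witthaus \cite{Wit}.

From \cite{Abe} we take the idea of comparing the weight spaces of a Bernstein subalgebra by intertwining operators, which for $\mathrm{GL}_n$ goes back to Ollivier \cite{Oll10}. The argument of \cite{Abe} also uses the longest element of the Weyl group, the finiteness of $\cH$ over its center, and the finite dimension of simple modules. None of these is available for Kac--Moody groups (for the center, see \cite{AH}). In Section~\ref{sec:prelim} we construct an integral Bernstein basis. In Section~\ref{sec:int} we show that certain infinite orbit sums, which do not belong to $\cH$, still act on simple modules and decompose them into weight spaces. In Section~\ref{sec:class} we recover a simple module from a single weight space and deduce the theorems. The classification in the reductive case is not used.

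We do not treat non-split Kac--Moody groups. Nor do we treat left modules, which is a separate question because $g\mapsto g^{-1}$ does not preserve $\cH$ in infinite type. For general indefinite $\Delta$ we do not list the simple $\cH^0$-modules; this algebra can have the algebra freely generated by three idempotents as a quotient.

\section{Notation and Preliminaries}\label{sec:prelim}
\subsection{Notation}\label{ss:not}
Let $V$ be a finite-dimensional real vector space. Let $\Delta\subset V^*$ and $\{\check\alpha\}_{\alpha\in\Delta}\subset V$ be linearly independent families which define a generalized Cartan matrix \cite{Kac}. Let $W$ be the Weyl group and $\Sigma\supset\Sigma^+$ the sets of real roots and of positive real roots. Fix $\rho\in V^*$ and $\check\rho\in V$ with $\pr{\rho}{\check\alpha}=\pr{\alpha}{\check\rho}=1$ for $\alpha\in\Delta$.

For $J\subset\Delta$ we have $W_J$ and $\Sigma_J$, and we put
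\[
W^J=\{w\in W\mid w(J)\subset\Sigma^+\},\qquad J^\perp=\{\alpha\in\Delta\mid\pr{J}{\check\alpha}=0\}.
\]
If $W_J$ is finite, then $J$ is of \emph{finite type} and $w_J$ denotes its longest element. Put $D(w)=\{\alpha\in\Delta\mid w\alpha<0\}$. Every $D\subset D(w)$ is of finite type and satisfies $\ell(w)=\ell(ww_D)+\ell(w_D)$.

The Tits cone is the convex cone of those $p\in V$ on which only finitely many positive roots are negative. Such a $p$ has a unique dominant conjugate $p^+$, and its \emph{type} is $\{\alpha\in\Delta\mid\pr{\alpha}{p^+}=0\}$.

We fix an extension $1\to\Lambda(1)\to W(1)\to W\to1$ and an equivariant homomorphism $\nu\colon\Lambda(1)\to V$ with finite kernel $\Lambda_0$. Its image is assumed to be a lattice in $V$ which contains the coroots and on which the roots are integral. We also fix lifts $n_s$ of the simple reflections which satisfy the braid relations and $n_s^2\in\Lambda_0$. They define $n_w$ for $w\in W$. We write $x\cdot\lambda=x\lambda x^{-1}$ and $\pr{\beta}{\lambda}=\pr{\beta}{\nu(\lambda)}$, and we apply to $\lambda$ the terminology for $\nu(\lambda)$. Let $W_J(1)$ be the inverse image of $W_J$. Let $\Lambda^+(1)$ be the inverse image of the Tits cone, and put $W^+(1)=\{\lambda n_v\mid\lambda\in\Lambda^+(1),\,v\in W\}$ and $W_J^+(1)=W_J(1)\cap W^+(1)$.

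Let $R$ be a commutative ring, $q\in R$ a non-zero-divisor, and $R\to C$ a homomorphism to a field with $q\mapsto0$. Our starting point is an $R[q^{-1}]$-algebra $\hH$ with the following structure. It contains the group algebra of $\Lambda(1)$, with basis $\Theta(\lambda)$. It contains elements $T_s$ satisfying the braid relations, and the $\Theta(\lambda)T_w$ ($\lambda\in\Lambda(1)$, $w\in W$) form a basis of $\hH$. Finally, for $\alpha\in\Delta$ and $j\ge0$ there are $b_{\alpha,j}\in R[\Lambda(1)]$, supported on $\nu^{-1}(-j\check\alpha)$, such that for $s=s_\alpha$, $c_s=b_{\alpha,0}$ and $n=\pr{\alpha}{\lambda}\ge0$ we have
\begin{align}
T_s^2&=q\Theta(n_s^2)+c_sT_s,\label{eq:quad}\\
T_s\Theta(\lambda)&=q^n\Theta(n_s\cdot\lambda)T_s+\sum_{j=0}^{n-1}q^jb_{\alpha,j}\Theta(\lambda).\label{eq:B1}
\end{align}
The examples are given in subsections~\ref{ss:red} and~\ref{ss:KM}.

Multiply \eqref{eq:B1} by $\Theta(n_s\cdot\lambda)^{-1}$ on the left and by $\Theta(\lambda)^{-1}$ on the right. After renaming $\lambda$, this gives the first formula below. The second follows by applying \eqref{eq:B1} to a product in two ways. For $n=\pr\alpha\lambda\ge0$,
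\begin{align}
\Theta(\lambda)T_s&=q^nT_s\Theta(n_s^{-1}\cdot\lambda)+\sum_{j=0}^{n-1}q^j\Theta(\lambda)b_{\alpha,j},\label{eq:B2}\\
\Theta(n_s\cdot\lambda)b_{\alpha,j}&=b_{\alpha,j+n}\Theta(\lambda).\label{eq:shift}
\end{align}
By induction on $\ell(u)$, for all $\lambda$ we have
\begin{equation}\label{eq:lead}
T_u\Theta(\lambda)\in q^{\pr{\rho}{\nu(\lambda)-u\nu(\lambda)}}\Theta(n_u\cdot\lambda)T_u+\sum_{v<u,\ \mu}R[q^{-1}]\Theta(\mu)T_v,
\end{equation}
where $\nu(\mu)$ lies in the convex hull of $W\nu(\lambda)$.

For $x=\lambda n_v$ put $\Theta(x)=\Theta(\lambda)T_v$, a unit of $\hH$. Put $T_s^*=T_s-c_s=q\Theta(n_s^2)T_s^{-1}$. The product of the $T_s^*$ along any reduced expression of $w$ is $T_w^*:=q^{\ell(w)}\Theta(n_w^{-1})^{-1}$.

\subsection{Bernstein basis}
For $x=\lambda n_v$ and $\beta\in\Sigma$ put
\[
k_\beta(x)=\begin{cases}\pr\beta\lambda&(v^{-1}\beta>0),\\ \pr\beta\lambda+1&(v^{-1}\beta<0),\end{cases}\qquad h(x)=2\pr\rho\lambda+\ell(v).
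\]
Thus $k_\beta(x)=\lceil\pr{\beta}{p_x}\rceil$, where $p_x=\nu(\lambda)-\varepsilon v\check\rho$ and $\varepsilon>0$ is small depending on $\beta$. We have $k_{-\beta}=1-k_\beta$, $k_\beta(n_sx)=k_{s\beta}(x)$ and $k_\beta(\mu x)=\pr\beta\mu+k_\beta(x)$. With $t_+=\max(t,0)$, define
\[
d(y,z)=\sum_{\beta\in\Sigma^+}(k_\beta(y)-k_\beta(z))_+\qquad(y,z\in W(1)).
\]
This is finite exactly when $y^{-1}z\in W^+(1)$. In that case put
\[
E(y,z)=q^{d(y,z)}\Theta(y)^{-1}\Theta(z),\qquad\ell(y,z)=h(z)-h(y)+2d(y,z).
\]
We omit $y$ when $y=1$. Define
\[
\cH_R=\bigoplus_{x\in W^+(1)}RE(x),\qquad\cH=\cH_R\otimes_RC.
\]
For finite $W$, the $E(y,z)$ are the alcove walk bases of \cite{Gor,Vig16}. In general $\ell(x)$ is the length function of \cite{MO}.

\begin{prop}\label{prop:basis}
The module $\cH_R$ is a subalgebra of $\hH$. If $x=y^{-1}z\in W^+(1)$, then $E(y,z)\in E(x)+\sum_{\ell(x')<\ell(x)}RE(x')$.
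\end{prop}
\begin{proof}
Let $s=s_\alpha$ with $\alpha\in\Delta$. We claim that $\ell(n_sy,n_sz)=\ell(y,z)$ and
\begin{equation}\label{eq:change}
E(y,z)\in E(n_sy,n_sz)+\sum_{\ell(n_sy,z')<\ell(y,z)}RE(n_sy,z').
\end{equation}
The functions $d$, $E$ and $\ell$ are invariant under simultaneous left translation by $\Lambda(1)$. So we may assume that $k=k_\alpha(y)$ and $k'=k_\alpha(z)$ are positive. Put $S_k=T_s-\sum_{j<k}q^jb_{\alpha,j}$. Then
\[
S_k\Theta(y)=q^k\Theta(n_sy).
\]
Indeed, for $y=\lambda n_v$ this is \eqref{eq:B1} if $sv>v$, and it follows from \eqref{eq:B1}, \eqref{eq:quad} and \eqref{eq:shift} if $sv<v$. The same formula holds for $z$ and $k'$. Hence
\begin{align*}
E(y,z)&=q^{d(y,z)-k}\Theta(n_sy)^{-1}S_k\Theta(z)\\
&=E(n_sy,n_sz)\pm\sum_jq^{d'(y,z)+j-\min(k,k')}\Theta(n_sy)^{-1}b_{\alpha,j}\Theta(z).
\end{align*}
Here $\min(k,k')\le j<\max(k,k')$, and $d'$ is the sum defining $d$ without the term $\beta=\alpha$.

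Fix such a $j$, and let $\nu(\mu)=-j\check\alpha$. We show that $d'(n_sy,\mu z)\le d'(y,z)$ by considering each pair $\{\beta,s\beta\}$ in $\Sigma^+\setminus\{\alpha\}$. Put $\delta(x)=k_\beta(x)-k_{s\beta}(x)-j\pr{\beta}{\check\alpha}$. This number is zero or has the sign of $\pr{\beta}{\check\alpha}(\pr{\alpha}{p_x}-j)$. The hyperplane $\alpha=j$ separates $p_y$ from $p_z$, so $\delta(y)\delta(z)\le0$. With $t=k_\beta(y)-k_\beta(z)$, the terms for $\beta$ and $s\beta$ in $d'(n_sy,\mu z)$ and in $d'(y,z)$ are the two sides of
\[
(t-\delta(y))_++(t+\delta(z))_+\le t_++(t-\delta(y)+\delta(z))_+,
\]
which holds by convexity.

Next, $k_\alpha(n_sy)-k_\alpha(\mu z)=2j+1-k-k'$. The positive part of this number is at most $j-\min(k,k')$. So the $j$-th summand above is an $R$-linear combination of elements $E(n_sy,\mu z)$. Its absolute value is less than $|k-k'|$. Now
\[
\ell(y,z)=(h-k_\alpha)(z)-(h-k_\alpha)(y)+|k_\alpha(y)-k_\alpha(z)|+2d'(y,z),
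\]
and $h-k_\alpha$ is invariant under left multiplication by $n_s$ and by $\mu$. Hence $\ell(n_sy,\mu z)<\ell(y,z)=\ell(n_sy,n_sz)$, and the claim is proved.

Iterating \eqref{eq:change} gives the second assertion. It also shows that the $R$-span of the $E(y,\,\cdot\,)$ does not depend on $y$, so this span is $\cH_R$. For $y\in W^+(1)$ we have $E(y)E(y,z)=q^{d(y)+d(y,z)-d(z)}E(z)$, and the exponent is non-negative. Hence $E(y)\cH_R\subset\cH_R$.
\end{proof}

Let $\cA\subset\cH$ be the subalgebra spanned by the $E(\lambda)$, $\lambda\in\Lambda^+(1)$.

\subsection{Bernstein relations at $q=0$}
We regard $d$ also as the convex function $p\mapsto\sum_{\beta>0}(-\pr\beta p)_+$ on the Tits cone. Since $d(s_\alpha p)=d(p)+\pr\alpha p$, the function $d+\rho$ is $W$-invariant.

\begin{lem}\label{lem:basic}
Let $\lambda\in\Lambda^+(1)$, $x\in W^+(1)$, $v\in W$ and $\alpha\in\Delta$.
\begin{enumerate}
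\item $E(\lambda)E(x)=q^eE(\lambda x)$, where $e$ is the sum of $\min(|\pr\beta\lambda|,|k_\beta(x)|)$ over the $\beta>0$ with $\pr\beta\lambda k_\beta(x)<0$.
\item Left multiplication by $E(\lambda)$ is injective on $E(\lambda)\cH$.
\item $E(\lambda)T_v=q^rE(\lambda n_v)$, where $r=\#\{\beta>0\mid v^{-1}\beta<0,\ \pr\beta\lambda<0\}$.
\item Let $0\le j\le n=\pr\alpha\lambda$ and $\nu(\mu)=-j\check\alpha$. Then $q^j\Theta(\mu)E(\lambda)=q^{e_j}E(\mu\lambda)$ and $q^jE(\lambda)\Theta(\mu)=q^{e_j}E(\lambda\mu)$, where
\[
e_j=e_{n-j}=(d+\rho)(\nu(\lambda))-(d+\rho)(\nu(\lambda)-j\check\alpha)\ge\min(j,n-j).
\]
\end{enumerate}
\end{lem}
\begin{proof}
Parts (1) and (3) follow from the definition of $d$. If $e=0$ for $(\lambda,x)$, then $e=0$ for $(\lambda,\lambda x)$, and this gives (2). In (4) only the inequality needs proof. The function $d'$ is convex and $s_\alpha$-invariant, so $d'(\nu(\lambda)-j\check\alpha)\le d'(\nu(\lambda))$. Hence $e_j\ge j-(2j-n)_+$.
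\end{proof}

\begin{lem}\label{lem:simple}
Let $s=s_\alpha$, $x=\lambda n_v\in W^+_{\{\alpha\}^\perp}(1)$ and $x'=n_s^{-1}xn_s$. If $\xi\in\Lambda^+(1)$ and $\pr\alpha\xi>0$, then $E(\xi)E(x)T_s^*=E(\xi)T_s^*E(x')$ in $\cH$.
\end{lem}
\begin{proof}
The element $T_v$ commutes with $T_s$ and $\Theta(n_s^2)$, hence with $T_s^*$. The integer $r$ of Lemma~\ref{lem:basic}(3) does not change when a multiple of $\check\alpha$ is added to $\nu(\lambda)$. If $\pr\alpha\lambda=0$, then $E(x)T_s^*=T_s^*E(x')$ by \eqref{eq:B1}.

Suppose that $\pr\alpha\lambda>0$. Multiply \eqref{eq:B1} and \eqref{eq:B2} on the right by $q^{d(\lambda)-r}T_v$. By Lemma~\ref{lem:basic}(3) and (4), we get in $\cH$
\[
T_s^*E(x)=E(n_sxn_s^{-1})T_s=0,\qquad E(x)T_s^*=T_sE(x').
\]
Since $E(\xi)c_sE(x')=0$ by Lemma~\ref{lem:basic}(1), the assertion follows. If $\pr\alpha\lambda<0$, then $E(\xi)E(x)=0$, and $T_s^*E(x')=0$ by the formula just proved.
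\end{proof}

\subsection{Reductive groups}\label{ss:red}
Suppose that $W$ is finite. Consider a generic pro-$p$ Hecke algebra in the sense of \cite{Vig16,Sch}, with all parameters $q_s$ equal to $q$. It has a basis $(T_x)_{x\in W(1)}$, subject to the braid relations and to $T_{\tilde s}^2=qT_{\tilde s^2}+c_{\tilde s}T_{\tilde s}$ for the lifts $\tilde s$ of the affine simple reflections.

Its Bernstein presentation (\cite[\S5]{Vig16}, \cite{Sch}) has the form required in subsection~\ref{ss:not}. Here $\Theta(\lambda)=T_\lambda$ for dominant $\lambda$, and $b_{\alpha,j}=c_{\tilde s}\Theta(\tilde s^{-1}n_s)$, where $\tilde s$ lifts the reflection in the hyperplane $\alpha=-j$. The $E(x)$ are the elements of Vign\'eras' Bernstein basis, so the algebra is $\cH_R$. By \cite{GGK}, this applies to the Hecke ring of a tame cover of a split reductive group.

For a connected reductive group take $R=\Z[q^{1/2}]$, with $q^{1/2}$ an indeterminate, and $C$ of characteristic $p$. Then $\cH$ is the pro-$p$-Iwahori Hecke algebra over $C$ \cite[\S2]{Abe}. Our $\nu$ is the negative of the map in \cite{Abe}, and $\theta(\lambda)$ there is $q^{-\pr\rho\lambda}\Theta(\lambda)$. Relation \eqref{eq:B1} is \cite[Lemma~2.10]{Abe}, in whose notation
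\begin{equation}\label{eq:bgroup}
b_{\alpha,j}=c_{n_s,-j}\Theta(\mu_{n_s}(j))\in\Z[\Lambda'_\alpha(1)].
\end{equation}

\subsection{Kac--Moody groups}\label{ss:KM}
Let $G$ be the minimal split Kac--Moody group over $F$ attached to a root datum with linearly independent simple roots and simple coroots. Let $T$ be its standard torus and $\kappa$ the residue field of $F$. Put $R=\Z$ and $q=\#\kappa$, and define $\nu$ by $\pr{\chi}{\nu(t)}=\operatorname{val}\chi(t)$.

We use the following structure theory \cite[\S\S4--5]{Rou}, \cite[\S3]{Heb}. The fixator $G(\cO)$ of the origin of the masure has a reduction map to $G(\kappa)$. Let $I$ and $I(1)$ be the inverse images of the positive Borel subgroup and of its unipotent radical. For $\alpha\in\Delta$, let $MN$ and $M\overline N$ be the opposite parabolic subgroups of type $\{\alpha\}$. The group $M$ is split reductive, the product map $N\times M\times\overline N\to G$ is injective, and
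\[
I(1)=I_NI_MI_{\overline N},\qquad\text{where }I_X=I(1)\cap X.
\]
Here $I_M$ is the pro-$p$-Iwahori subgroup of $M$. The semigroup
\[
M^+=\{m\in M\mid mI_Nm^{-1}\subset I_N,\ m^{-1}I_{\overline N}m\subset I_{\overline N}\}
\]
contains $M(\cO)$ and the dominant elements of $T$.

Put $W(1)=N_G(T)/(T\cap I(1))$, with the usual lifts $n_s$. By \cite[\S\S1--2]{BGR}, composed with $g\mapsto g^{-1}$, the set $G^+=I\,W^+(1)\,I$ is a semigroup whose $I$-double cosets are indexed by $W^+(1)/\Lambda_0$. Moreover the convolution of two double cosets is a finite sum of double cosets with finite coefficients. As $[I:I(1)]$ is finite, the $\Z$-valued $I(1)$-biinvariant functions supported on finitely many double cosets in $G^+$ form a ring $\mathbf H$. We call $\mathbf H\otimes C$ the \emph{pro-$p$-Iwahori Hecke algebra} of $G$.

\begin{prop}\label{prop:KM}
There is an algebra $\hH$ as in subsection~\ref{ss:not}, with $b_{\alpha,j}$ given by \eqref{eq:bgroup} for $M$, such that $\mathbf H\simeq\cH_\Z$.
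\end{prop}
\begin{proof}
Let $T_x$ be the characteristic function of $I(1)xI(1)$, and write $T_w$ for $T_{n_w}$.

\emph{Step 1.} We follow the argument for positive elements in \cite{BK}. For $m\in M^+$ we have $I(1)mI(1)=I_N(I_MmI_M)I_{\overline N}$. Let $m'\in M^+$ too. Under $(g,g')\sim(gi,i^{-1}g')$ with $i\in I(1)$, each pair in $I(1)mI(1)\times I(1)m'I(1)$ is equivalent to a pair $(um_1,m_1'\bar u)$ with $u\in I_N$, $\bar u\in I_{\overline N}$, $m_1\in I_MmI_M$ and $m_1'\in I_Mm'I_M$. Its product lies in $M$ only if $u=\bar u=1$, and two pairs in $M\times M$ can be equivalent only through $I_M$. Hence $T^M_m\mapsto T_m$ is a ring homomorphism on functions supported in $M^+$.

In particular \eqref{eq:quad} holds in $\mathbf H$, and $\lambda\mapsto T_\lambda$ is multiplicative on the monoid $\Lambda^{++}$ of dominant elements. Extend this map linearly. If $\lambda$, $\mu$ and $\mu(n_s\cdot\lambda)$ are dominant and $n=\pr\alpha\lambda$, then the Bernstein relation of $M$ gives
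\begin{equation}\label{eq:cleared}
T_\mu T_sT_\lambda=q^nT_{\mu(n_s\cdot\lambda)}T_s+\sum_{j=0}^{n-1}q^jT_{\mu b_{\alpha,j}\lambda}.
\end{equation}

\emph{Step 2.} We have $I(1)n_sI(1)=U_\alpha(\cO)n_sI(1)$. If $xU_\alpha(\cO)x^{-1}\subset I(1)$, it follows that $T_xT_s$ is a multiple of $T_{xn_s}$. The coefficient is $1$, because $xu\in Ixn_sI$ for all $u\in U_{-\alpha}(\cO)\setminus I(1)$. Likewise $T_sT_x=T_{n_sx}$ if $x^{-1}U_\alpha(\cO)x\subset I(1)$. In particular the $T_s$ satisfy the braid relations.

Each $x\in W^+(1)$ is uniquely $n_u^{-1}\lambda n_v$, where $\lambda$ is dominant and $\pr\beta\lambda\ge1$ for all $\beta>0$ with $u^{-1}\beta<0$. Applying the two rules along reduced expressions of $v$ and $u$, we obtain
\begin{equation}\label{eq:Tx}
T_x=T_u^{-1}T_\lambda T_v\quad\text{in }\mathbf H[q^{-1}].
\end{equation}
The $T_\lambda$ for dominant $\lambda$ are distinct by Step~1. Hence the $T_x$ are distinct, and they form a basis of $\mathbf H$.

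\emph{Step 3.} Consider the localization
\[
\cM=\Z[\Lambda(1)]\otimes_{\Z[\Lambda^{++}]}\mathbf H[q^{-1}].
\]
The $\lambda\otimes T_w$ are linearly independent by Step~2. Let $\cM_r$ be the span of those with $\ell(w)\le r$. We claim that, for dominant $\lambda$ and $\ell(w)=r$,
\[
(1\otimes T_w)T_\lambda\in q^{\Z}(n_w\cdot\lambda)\otimes T_w+\cM_{r-1},
\]
so that $T_\lambda$ acts bijectively on $\cM_r$. This is clear for $r=0$. For $w=w's>w'$, choose $\mu$ as in \eqref{eq:cleared}. By induction $1\otimes T_{w'}=fT_\mu$ with $f\in q^\Z(n_{w'}\cdot\mu)^{-1}\otimes T_{w'}+\cM_{r-2}$. Applying \eqref{eq:cleared} to $f$ gives the claim. By \eqref{eq:Tx} it follows that $\cM=\bigcup_r\cM_r$.

Let $\hH$ be the algebra of right operators on $\cM$ generated by $\mathbf H[q^{-1}]$ and the inverses of the $T_\lambda$, $\lambda\in\Lambda^{++}$. Let $\Theta\colon\Lambda(1)\to\hH^\times$ be the homomorphism extending $\lambda\mapsto T_\lambda$. Then \eqref{eq:cleared} gives \eqref{eq:B1} for dominant $\lambda$. The general case follows on multiplying by a suitable dominant element orthogonal to $\alpha$. So the $\Theta(\lambda)T_w$ span $\hH$. They are independent, as one sees by applying them to $1\otimes1$.

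\emph{Step 4.} In \eqref{eq:Tx} we have $d(n_u,\lambda n_v)=0$. By Proposition~\ref{prop:basis}, the image of $T_x$ in $\hH$ is therefore
\[
E(n_u,\lambda n_v)\in E(x)+\sum_{\ell(x')<\ell(x)}\Z E(x').
\]
So $\mathbf H$ embeds in $\cH_\Z$. If $n=\pr\alpha\lambda>0$, then \eqref{eq:B1} expresses $\Theta(n_s\cdot\lambda)$ through $T_s^{\pm1}$ and elements $\Theta(\mu)$ with $d(\mu)<d(n_s\cdot\lambda)$. By induction on $d$, the ring $\mathbf H[q^{-1}]$ contains $\Theta(\Lambda^+(1))$. Hence each $E(x)$ is a finite $\Z[q^{-1}]$-linear combination of the $T_y$. The coefficients are integers, by descending induction on $\ell(y)$.
\end{proof}

\section{Intertwining operators}\label{sec:int}
We return to the setting of subsection~\ref{ss:not}.

\subsection{A substitute for the center}
For each $J\subset\Delta$ fix a dominant $\zeta_J\in\Lambda(1)$ of type $J$ which is central in $W_J(1)$, with $\zeta_\Delta=1$. Such an element exists: as $\Lambda_0$ is finite and $W_J(1)$ is finitely generated, every $\lambda$ with $\pr J\lambda=0$ has a power which is central in $W_J(1)$. Put
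\[
\zeta_{J,w}=n_w\cdot\zeta_J,\qquad a_{J,w}=E(\zeta_{J,w})\qquad(w\in W/W_J\simeq W^J).
\]
We drop $J$ from the notation when it is fixed. The $\zeta_w$ are central in $\Lambda(1)$.

Two distinct points of $W\nu(\zeta)$ lie in no common closed chamber, so some root has strictly opposite signs on them. By Lemma~\ref{lem:basic}(1),
\begin{equation}\label{eq:orth}
a_w^ma_{w'}^m\in q^m\cH_R\qquad(w\ne w').
\end{equation}
Let $\lambda\in\Lambda^+(1)$ with $\nu(\lambda)=w\nu(\lambda)^+$. If $\pr{\alpha}{\nu(\lambda)^+}>2\pr{\alpha}{\zeta_J}$ for all $\alpha\in\Delta\setminus J$, the same lemma gives
\begin{equation}\label{eq:deep}
E(\lambda n_v)=a_{J,w}^2E(\zeta_{J,w}^{-2}\lambda n_v)\qquad(v\in W).
\end{equation}
For a finite set $X\subset W/W_J$ put $z_X=\sum_{w\in X}a_w$.

\begin{lem}\label{lem:central}
Let $Y\in\cH$ and $w\in W/W_J$. Then $a_w^2Y=a_wYz_X$ for all sufficiently large finite sets $X$.
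\end{lem}
\begin{proof}
We may assume $Y=E(\lambda n_v)$. Let $v=s_1\dotsm s_r$ be a reduced expression. Put $X_0=\{w\}$ and $X_i=X_{i-1}\cup s_iX_{i-1}$, and let $X\supset X_r$.

Fix $m>r$ and work in $\cH_R/q^m\cH_R$. Put $Z_i=\sum_{w'\in X_i}a_{w'}^m$ and $Z=\sum_{w'\in X}a_{w'}^m$. Subtracting \eqref{eq:B2} from \eqref{eq:B1} shows that $T_s$ commutes with $a_{w'}^m+a_{sw'}^m$. It commutes with $a_{w'}^m$ if $s$ fixes the coset $w'$. So $T_{s_i}$ commutes with $Z_i$. By \eqref{eq:orth} we have $Z_{i-1}^2=Z_{i-1}Z_i$ and $Z_r^2=Z_rZ$. Hence for $k>r$
\[
Z_0^kT_v=Z_0T_{s_1}Z_1T_{s_2}\dotsm Z_{r-1}T_{s_r}Z_r^{k-r},
\]
and so $Z_0^{k+1}T_v=Z_0^kT_vZ$.

Multiply this on the left by $E(\lambda)$. Since $E(\lambda)T_v=q^eY$ with $e\le r<m$, we may divide by $q^e$ and reduce modulo $q$. We get $a_w^{m(k+1)}Y=a_w^{mk}Yz_X^m$ in $\cH$. By Lemma~\ref{lem:basic}(2),
\[
a_w^{m+1}Y=a_wYz_X^m\qquad(m>r).
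\]
Using this for $m$ and $m+1$ gives $a_w^{m+2}Y=a_w^{m+1}Yz_X$. Now apply Lemma~\ref{lem:basic}(2) again.
\end{proof}

\begin{defn}
An $\cH$-module $\pi$ is \emph{$J$-split} if $\pi=\bigoplus_{w\in W^J}\pi_w$, where $a_w$ acts bijectively on $\pi_w$ and kills the other summands. It is \emph{of type $J$} if moreover $E(\lambda)$ is nilpotent on each $\pi_w$ whenever the type of $\lambda$ is a proper subset of $J$. It is \emph{supersingular} if it is of type $\Delta$, that is, if $E(\lambda)$ is nilpotent on $\pi$ for all $\lambda\in\Lambda^+(1)$ with $\pr\Delta\lambda\ne0$.
\end{defn}

Note that $\pi_w=\pi a_w$ is $\cA$-stable, and that $\pi_wY=0$ whenever $a_wY=0$.

\begin{prop}\label{prop:type}
Let $\pi$ be a simple $\cH$-module. For each $J$, either $\pi a_{J,w}^2=0$ for all $w$, or $\pi$ is $J$-split. Moreover $\pi$ is of type $J$ for some $J$.
\end{prop}
\begin{proof}
Suppose that $fa_w\ne0$ for some $f\in\pi$, so that $\pi=fa_w\cH$. By Lemma~\ref{lem:central}, each vector of $\pi$ is killed by almost all $a_{w'}$. The operator $z=\sum_{w'}a_{w'}$ is thus defined on $\pi$, and it satisfies $(fa_wY)z=fa_w^2Y$. Hence $z$ is $\cH$-linear, so it is zero or bijective. By \eqref{eq:orth} we have $za_{w'}=a_{w'}^2$. If $z=0$, we are in the first case. If $z$ is bijective, then $\pi=\bigoplus_{w'}\pi a_{w'}$ is $J$-split.

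Every module is $\Delta$-split. Take $J$ minimal such that $\pi$ is $J$-split. If $\lambda$ has type $K\subsetneq J$, then by \eqref{eq:deep} a power of $E(\lambda)$ lies in some $a_{K,w}^2\cH$. This power kills $\pi$.
\end{proof}

\subsection{Construction of intertwining operators}
Fix $J$. Let $s=s_\alpha$ and $w,sw\in W^J$ with $sw>w$. Then $\beta=w^{-1}\alpha$ lies in $\Sigma^+\setminus\Sigma_J$. We call it the \emph{root of the step} $w<sw$. For a sufficiently large integer $m$ put
\[
\xi=\zeta_w^m,\qquad\xi'=\zeta_{sw}^m,\qquad n=\pr\alpha\xi\ge3,\qquad g=q^{-1}T_s^*E(\xi).
\]
By \eqref{eq:B1} and Lemma~\ref{lem:basic}(3) and (4), we have $g\in\cH_R$, and in $\cH$
\begin{equation}\label{eq:g}
g=E(\xi'n_s)+u_1+u_{n-1},\qquad\text{where }u_j=q^{j-1}b_{\alpha,j}E(\xi)\in\cA.
\end{equation}
Define
\[
\gamma_\alpha=\Theta(n_s^2)-c_sb_{\alpha,1}\in R[\Lambda(1)].
\]
The operators $T_s^*$ and $g$ are the counterparts of those in \cite[\S3.1]{Abe}.

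\begin{prop}\label{prop:int}
Let $\pi$ be of type $J$. Then $\pi_wT_s^*\subset\pi_{sw}$ and $\pi_{sw}g\subset\pi_w$.
\begin{enumerate}
\item The composition $T_s^*g$ acts on $\pi_w$ as $\gamma_\alpha E(\xi)\in\cA$.
\item If $\beta\notin J^\perp$, then both maps are bijective.
\end{enumerate}
\end{prop}
\begin{proof}
Lemma~\ref{lem:simple} gives $a_w^2T_s^*=a_wT_s^*a_{sw}$. Using $m-1$ in place of $m$, we see that $g\in\cH a_w$. This proves the inclusions.

By Lemma~\ref{lem:basic}(1), applied with the root $\alpha$, the products $a_wE(\xi'n_s)$, $a_wu_{n-1}$ and $a_{sw}u_1$ vanish. By Lemma~\ref{lem:basic}(3), so does $a_{sw}T_s$. We also have $T_sg=\Theta(n_s^2)E(\xi)$ and $E(\xi'n_s)T_s^*=\Theta(n_s^2)E(\xi')$. Therefore
\begin{align*}
T_s^*g&=\Theta(n_s^2)a_w^m-c_su_1&&\text{on }\pi_w,\\
gT_s^*&=\Theta(n_s^2)a_{sw}^m-u_{n-1}c_s&&\text{on }\pi_{sw}.
\end{align*}
The first formula is (1).

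Both $u_1$ and $u_{n-1}$ lie in a space $E(\lambda)C[\Lambda_0]$ with $\nu(\lambda)$ conjugate to $p=m\nu(\zeta)-\check\beta$. For (2) it suffices to show that $u_1=u_{n-1}=0$, or else that the type of $p$ is a proper subset of $J$. In the latter case each composition is the product of an invertible operator and a unipotent one.

Suppose that $\pr{J}{\check\beta}=0$. Then $\beta$ is not simple, and $p$ is dominant for large $m$. In Lemma~\ref{lem:basic}(4) we get $e_1=e_{n-1}=\pr{\rho}{\check\beta}\ge2$. So $u_1=u_{n-1}=0$ in $\cH$.

Suppose that $\pr{J}{\check\beta}\ne0$. All elements of $W_J\check\beta$ are positive; let $\check\beta_0$ be one of minimal height. The numbers $\pr{\alpha'}{\check\beta_0}$ for $\alpha'\in J$ are non-positive, and not all of them are zero. For large $m$ we have $p^+=m\nu(\zeta)-\check\beta_0$, whose type is a proper subset of $J$.
\end{proof}

Let $w\in W^J$ and $D\subset D(w)$. A reduced expression of $ww_D$ gives a chain of steps in $W^J$ from $w_D$ to $w$. The roots of these steps are the $\beta>0$ with $w\beta<0$ and $w_D\beta>0$. For $D=D(w)\cap J^\perp$, none of them is in $J^\perp$. This proves the following.

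\begin{cor}\label{cor:descent}
Let $\pi$ be of type $J$, $w\in W^J$ and $D=D(w)\cap J^\perp$. Then some element of $\cH$ maps $\pi_w$ bijectively onto $\pi_{w_D}$.
\end{cor}

\section{Classification theorem}\label{sec:class}
\subsection{Hecke algebra of a Levi subgroup}
The span $\hH_J$ of the $\Theta(x)$, $x\in W_J(1)$, satisfies the assumptions of subsection~\ref{ss:not} with $J$ in place of $\Delta$. It yields a $C$-algebra $\cH_J$ with basis $E^J(x)$. In the group cases $\cH_J$ is the Hecke algebra of the Levi subgroup, by \cite[Lemma~4.6, Remark~4.7]{Abe} and by Proposition~\ref{prop:KM}.

Let $\cB\subset\cH$ be the subalgebra spanned by the $E(x)$, $x\in W_J^+(1)$. Call $x=\lambda n_v\in W_J^+(1)$ \emph{positive} if $\pr\beta\lambda\ge0$ for all $\beta\in\Sigma^+\setminus\Sigma_J$. In $\hH_J$ we have $E(x)=q^eE^J(x)$ with $e\ge0$, and $e=0$ exactly when $x$ is positive. So there is a homomorphism
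\[
\cB\to\cH_J,\qquad E(x)\mapsto\begin{cases}E^J(x)&(x\text{ positive}),\\0&(\text{otherwise}).\end{cases}
\]
Let $\cH_J^+$ be its image. The element $a=E(\zeta)$ is central in $\cB$ and kills the kernel. Its image is invertible in $\cH_J$, and a large power of it moves any $E^J(x)$ into $\cH_J^+$. Hence
\[
\cH_J=\cB[a^{-1}].
\]
A simple $\cH_J$-module on which $a$ is algebraic over $C$ is thus simple over $\cH_J^+$. This is the case if the module is finite-dimensional, if $J=\Delta$, or if $C$ is uncountable.

\begin{lem}\label{lem:conj}
\begin{enumerate}
\item If $u\in W$ and $\alpha,u\alpha\in\Delta$, then $n_u\cdot\gamma_\alpha=\gamma_{u\alpha}$.
\item If $u\in W_{J^\perp}$, then $E(x)\mapsto E(n_uxn_u^{-1})$ is an automorphism $\varphi_u$ of $\cB$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $K\subset\Delta$ with $uK\subset\Delta$. Define a linear bijection $\varphi\colon\hH_K\to\hH_{uK}$ by
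\[
\varphi(\Theta(\lambda)T_v)=q^{\pr{\rho}{\nu(\lambda)-u\nu(\lambda)}}\Theta(n_u\cdot\lambda)T_{uvu^{-1}}.
\]
Consider the $y\in W$ such that $W_{uK}yW_K$ contains an element of length less than $\ell(u)$. They form a lower set for the Bruhat order, and this set does not meet $W_{uK}u=uW_K$. The corresponding $\Theta(\lambda)T_y$ span an $(\hH_{uK},\hH_K)$-bimodule. By \eqref{eq:lead}, $T_uY\equiv\varphi(Y)T_u$ modulo this bimodule. Hence $\varphi$ is multiplicative.

For (1) take $K=\{\alpha\}$ and apply $\varphi$ to \eqref{eq:B1}. Since $n_un_{s_\alpha}n_u^{-1}=n_{s_{u\alpha}}$, we get $n_u\cdot b_{\alpha,j}=b_{u\alpha,j}$. For (2) take $K=J$. The invariance of $d+\rho$ and Lemma~\ref{lem:basic}(3) give $\varphi(E(x))=E(n_uxn_u^{-1})$.
\end{proof}

For $w\in W_{J^\perp}$, the element $a_w$ is central in $\cB$. So $\pi_w$ is a $\cB$-module for every $J$-split $\pi$.

\begin{lem}\label{lem:corner}
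If $w\in W_{J^\perp}$, then $a_w\cH a_w\subset\cB$.
\end{lem}
\begin{proof}
Let $Y\in a_w\cH a_w$. By Lemma~\ref{lem:central} and \eqref{eq:orth}, we have $a_wY=Ya_w$. Write $Y=\sum_vY_v$ with $Y_v\in\sum_\lambda CE(\lambda n_v)$. Each $Y_v$ lies in $a_w\cH$.

Suppose that $Y_v\ne0$ for some $v\notin W_J$, and take such a $v$ of maximal length. By \eqref{eq:lead}, the $v$-component of $Ya_w$ is $a_{vw}Y_v$. This is zero, because $vwW_J\ne wW_J$. So $a_wY_v=0$, which contradicts Lemma~\ref{lem:basic}(2).
\end{proof}

\subsection{Parabolic induction}
For an $\cH_J$-module $\sigma$ put $I_J(\sigma)=\sigma\otimes_\cB\cH$.

\begin{prop}\label{prop:ind}
The module $\pi=I_J(\sigma)$ is $J$-split, and $f\mapsto f\otimes T_{w^{-1}}^*$ is a bijection $\sigma\to\pi_w$ for each $w\in W^J$. Under this bijection, $E(\lambda)$ acts on $\pi_w$ as $E(n_{w^{-1}}\cdot\lambda)$ acts on $\sigma$. If $w\in W_{J^\perp}$, then $\pi_w\simeq\sigma\circ\varphi_{w^{-1}}$ as $\cB$-modules. If $\sigma$ is supersingular, then $\pi$ is of type $J$.
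\end{prop}
\begin{proof}
For positive $x$ and $w\in W^J$, Lemma~\ref{lem:basic}(3) gives $E(x)T_{w^{-1}}=E(xn_{w^{-1}})$. If $aE(\lambda n_v)\ne0$, then $k_\beta(\lambda n_v)\ge0$, and hence $\pr{\beta}{\zeta\lambda}\ge0$, for all $\beta\in\Sigma^+\setminus\Sigma_J$. So $a$ kills the kernel and the cokernel of
\[
\bigoplus_{w\in W^J}\cB\to\cH,\qquad(Y_w)\mapsto\sum_wY_wT_{w^{-1}}.
\]
Thus $\pi=\bigoplus_w\sigma\otimes T_{w^{-1}}$, and each summand is a copy of $\sigma$. Since $T_v^*\in T_v+\sum_{y<v}C[\Lambda_0]T_y$, we may replace $T_{w^{-1}}$ by $T_{w^{-1}}^*$.

We prove the formula for $E(\lambda)$ on $\sigma\otimes T_{w^{-1}}^*$ by induction on $\ell(w)$. It is clear for $w=1$. If it holds for $w$, then $a_w$ is bijective on this space. For a step $w<sw$, Lemma~\ref{lem:simple} with $\xi=\zeta_w$ then gives the formula for $sw$. When $sw\in W_{J^\perp}$, the same argument applies to all $E(x)\in\cB$. The formula and \eqref{eq:orth} show that $\pi$ is $J$-split with the stated summands.

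If $\sigma$ is supersingular, then $E(\lambda)$ is nilpotent on $\pi_w$ unless $n_{w^{-1}}\cdot\lambda$ is positive and orthogonal to $J$. Hence
\begin{equation}\label{eq:types}
E(\lambda)\text{ is nilpotent on each }\pi_w\text{ unless the type of $\lambda$ contains }J.
\end{equation}
This gives the last assertion.
\end{proof}

For $\alpha\in J^\perp$, the support of $\gamma_\alpha$ is orthogonal to $J$. So $\gamma_\alpha$ defines an element of $\cH_J$, and we put
\[
\Delta(\sigma)=J\cup\{\alpha\in J^\perp\mid\sigma\gamma_\alpha=0\}.
\]

\begin{lem}\label{lem:Delta}
For reductive groups and split Kac--Moody groups, this agrees with the definition in the introduction.
\end{lem}
\begin{proof}
By \eqref{eq:bgroup} and \cite[Lemmas~2.3, 2.10, 2.15]{Abe}, in characteristic $p$ we have $\gamma_\alpha=\Theta(n_s^2)-ee'\Theta(\mu)$. Here $e$ and $e'$ are the averaging idempotents of two subgroups which generate the commutative group $\Lambda'_\alpha(1)\cap\Lambda_0$. This group contains $n_s^2$, and together with $\mu$ it generates $\Lambda'_\alpha(1)$.

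If $\Lambda'_\alpha(1)$ acts trivially, then $\gamma_\alpha$ acts as zero. Conversely, suppose that $\gamma_\alpha$ acts as zero. Then $ee'$ is invertible on $\sigma$, so $\Lambda'_\alpha(1)\cap\Lambda_0$ acts trivially. It follows that $\mu$ acts trivially too.
\end{proof}

In $\pi=I_J(\sigma)$, the map $T_s^*\colon\pi_w\to\pi_{sw}$ is bijective for every step. Assume that $\sigma$ is supersingular and that the root $\beta$ of the step lies in $J^\perp$. By Propositions~\ref{prop:int}(1) and~\ref{prop:ind} and Lemma~\ref{lem:conj}(1), $T_s^*g$ acts on $\pi_w$ as $\gamma_\beta a^m$ acts on $\sigma$. Together with Proposition~\ref{prop:int}(2), this shows that for every step and $\sigma\ne0$
\begin{equation}\label{eq:gzero}
\pi_{sw}g=0\iff\beta\in\Delta(\sigma).
\end{equation}

\begin{prop}\label{prop:sub}
Let $\sigma$ be supersingular, $\pi=I_J(\sigma)$ and $\alpha\in\Delta(\sigma)\setminus J$. Then $\bigoplus_{w\in W^J,\,w\alpha<0}\pi_w$ is a submodule of $\pi$.
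\end{prop}
\begin{proof}
Put $s=s_\alpha$ and $K=J\cup\{\alpha\}$. We show that the sum equals $\pi_s\cH$. Consider the step $1<s$. The space $\pi_s$ is $\cB$-stable. By \eqref{eq:gzero} and \eqref{eq:g}, it is also stable under $E(\xi'n_s)$.

Let $\lambda n_y\in W^+(1)$ and put $\mu=\zeta_s\lambda$. The product $a_s^{m+1}E(\lambda n_y)$ is either zero or $E(\xi'\mu n_y)$. In the second case $\pr\alpha\mu<0$, and $\pr\beta\mu\ge0$ for all $\beta\in\Sigma^+\setminus\Sigma_K$. Write $y=us^ev$ with $u\in W_J$, $e\in\{0,1\}$ and $v^{-1}\in W^K$. Then
\[
E(\xi'\mu n_y)=E(\mu n_u)E(\xi'n_s^e)T_v.
\]
Indeed, $\Theta(\xi')$ commutes with $T_u$, and the exponents of $q$ agree root by root, only the roots in $\Sigma_J^+\cup\{\alpha\}$ contributing. Since $\pi_s=\pi_sa_s^{m+1}$, we get $\pi_s\cH=\sum_{v^{-1}\in W^K}\pi_sT_v$.

The space $\pi_s$ is killed by $T_s$, so it is stable under $C[\Lambda_0]T_y^*$ for $y\in W_K$. We may therefore replace $T_v$ by $T_v^*$ in this sum. Finally $\pi_sT_v^*=\pi_{v^{-1}s}$, and $W^Ks=\{w\in W^J\mid w\alpha<0\}$.
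\end{proof}

\subsection{Statement of the classification theorem}
Let $\sigma$ be supersingular and $J\subset K\subset\Delta(\sigma)$. By Proposition~\ref{prop:sub}, the sum $F_K$ of the $I_J(\sigma)_w$ with $K\setminus J\subset D(w)$ is a submodule. Define
\[
I(J,\sigma,K)=F_K\Big/\sum_{K\subsetneq K'\subset\Delta(\sigma)}F_{K'}.
\]
This module is of type $J$. Its summands are the $I_J(\sigma)_w$ for $w$ in
\[
X_K=\{w\in W^J\mid D(w)\cap\Delta(\sigma)=K\setminus J\}.
\]
The set $X_K$ is non-empty exactly when $K\setminus J$ is of finite type, and then $w_{K\setminus J}$ is its unique shortest element. Triples are defined as in the introduction.

\begin{thm}\label{thm:main}
For every algebra as in subsection~\ref{ss:not}, the map $(J,\sigma,K)\mapsto I(J,\sigma,K)$ is a bijection from isomorphism classes of triples to isomorphism classes of simple $\cH$-modules.
\end{thm}

By subsections~\ref{ss:red} and~\ref{ss:KM} and Lemma~\ref{lem:Delta}, this contains Theorem~\ref{thm:intro}.

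\subsection{Irreducibility}
Let $(J,\sigma,K)$ be a triple, $\pi=I(J,\sigma,K)$ and $D=K\setminus J$. Let $\pi'\subset\pi$ be a non-zero submodule. Applying a suitable $a_w$, we find $w\in X_K$ with $\pi'\cap\pi_w\ne0$. By Corollary~\ref{cor:descent} we may assume that $w\in W_{J^\perp}$.

Take a chain of steps from $w_D$ to $w$. Its members lie in $X_K\cap W_{J^\perp}$, so the corresponding summands are simple $\cB$-modules by Proposition~\ref{prop:ind}. In particular $\pi_w\subset\pi'$. None of the roots of these steps is in $\Delta(\sigma)$, so by \eqref{eq:gzero} each of the maps $g$ is non-zero. Descending the chain, we obtain $\pi_{w_D}\subset\pi'$.

Every element of $X_K$ is reached from $w_D$ by a chain of steps inside $X_K$, and $T_s^*$ is bijective at each step. Hence $\pi'=\pi$.

\subsection{Completion of the proof}
Let $\pi$ be a simple module. By Proposition~\ref{prop:type} it is of some type $J$. By Corollary~\ref{cor:descent}, there is $D\subset J^\perp$ of finite type such that $\pi_w\ne0$ for $w=w_D$. For non-zero $f\in\pi_w$, Lemma~\ref{lem:corner} gives
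\[
\pi_w=\pi a_w=fa_w\cH a_w\subset f\cB.
\]
So $\pi_w$ is a simple $\cB$-module.

Put $\sigma=\pi_w\circ\varphi_{w^{-1}}^{-1}$. The element $a$ is bijective on $\sigma$, so $\sigma$ is an $\cH_J$-module which is simple over $\cH_J^+$. Let $\lambda$ lie in the Tits cone for $J$, with $\pr J\lambda\ne0$. For large $m$, the element $\zeta^m\lambda$ is positive and its type is a proper subset of $J$. Hence $E^J(\lambda)$ is nilpotent on $\sigma$. Thus $\sigma$ is supersingular.

Put $K=J\cup(D\cap\Delta(\sigma))$ and $\pi'=I(J,\sigma,K)$. Then $w\in X_K$, and Proposition~\ref{prop:ind} gives a $\cB$-isomorphism $\psi\colon\pi_w\to\pi'_w$. Both $\pi$ and $\pi'$ are simple, and neither is killed by $a_w$. So for $Y\in\cH$, Lemma~\ref{lem:corner} shows that
\[
fa_wY=0\iff fa_wY\cH a_w=0\iff\psi(f)a_wY\cH a_w=0\iff\psi(f)a_wY=0.
\]
The generators $fa_w$ and $\psi(f)a_w$ have the same annihilator. Hence $\pi\simeq\pi'$.

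It remains to recover the triple from $\pi=I(J,\sigma,K)$. By \eqref{eq:types}, $J$ is the smallest type of an element $\lambda$ such that $E(\lambda)$ is not locally nilpotent on $\pi$. Then $w=w_{K\setminus J}$ is the shortest element of $W^J$ with $\pi a_w\ne0$, which determines $K$. Finally $\sigma\simeq\pi_w\circ\varphi_{w^{-1}}^{-1}$. This proves Theorem~\ref{thm:main}.\qed

\medskip
Filtering $I_J(\sigma)$ by sums of the submodules $F_K$, we obtain the following.

\begin{cor}
Let $\sigma$ be supersingular and simple over $\cH_J^+$. Then $I_J(\sigma)$ has finite length and is multiplicity free. Its length is the number of subsets of finite type of $\Delta(\sigma)\setminus J$.
\end{cor}

\subsection{Supersingular modules}
Let $\cH^0\subset\cH$ be the subalgebra spanned by the $\Theta(\lambda)T_v$ with $\pr\Delta\lambda=0$. For Kac--Moody groups this is the algebra of the introduction.

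\begin{prop}\label{prop:ss}
\begin{enumerate}
\item If $W$ is finite, then all simple $\cH$-modules are finite-dimensional.
\item Assume that no component of $\Delta$ is of finite type. Then the $E(\lambda n_v)$ with $\pr\Delta\lambda\ne0$ span an ideal with quotient $\cH^0$. A simple module is supersingular if and only if this ideal kills it.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\pi$ be simple and supersingular. By Proposition~\ref{prop:type} it is killed by all $a_{J,w}^2$ with $J\ne\Delta$. Apply \eqref{eq:deep} with $J=\Delta\setminus\{\alpha\}$. We find a constant $m_0$ such that
\begin{equation}\label{eq:kill}
\pi E(\lambda n_v)=0\quad\text{whenever }\pr{\alpha}{\nu(\lambda)^+}\ge m_0\text{ for some }\alpha\in\Delta.
\end{equation}

(1) The elements of $\Lambda(1)$ which are central in $W(1)$ form a subgroup of finite index in $\{\lambda\mid\pr\Delta\lambda=0\}$. By \eqref{eq:kill}, the image of $\cH$ in $\operatorname{End}_C\pi$ is therefore a finite module over a finitely generated central subalgebra. So $\dim\pi<\infty$ by the Nullstellensatz. This applies to each $\cH_J$, and Theorem~\ref{thm:main} gives the assertion for all simple modules.

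(2) By \cite[Theorem~4.3]{Kac} there is $\delta=\sum_{\alpha\in\Delta}m_\alpha\alpha$ with $m_\alpha\ge1$ and $\pr{\delta}{\check\alpha}\le0$ for all $\alpha$. On the Tits cone put
\[
L(p)=\min_{w\in W}\pr{\delta}{wp}=\pr{\delta}{p^+}.
\]
This function is $W$-invariant, concave and superadditive. Let $\cH^{\ge r}$ be the span of the $E(\lambda n_v)$ with $L(\nu(\lambda))\ge r$. By \eqref{eq:lead} we have $\cH^{\ge r}\cH^{\ge r'}\subset\cH^{\ge r+r'}$. The subspace in the statement is $\cH^{\ge1}$, so it is an ideal. By \eqref{eq:kill} a power of it kills $\pi$. Since $\pi$ is simple, $\pi\cH^{\ge1}=0$. The converse is immediate from the definition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intross}]
The first assertion is Proposition~\ref{prop:ss}(2). Suppose that $\Delta$ is of affine type or has two elements. Then $W$ is the affine Weyl group of a finite root system. The integral form of $\cH^0$ has the basis $\Theta(\lambda)T_v$ with $\pr\Delta\lambda=0$, subject to the braid relations of $W$ and to \eqref{eq:quad}. It is thus a generic pro-$p$ Hecke algebra as in subsection~\ref{ss:red}, for this finite root system. Its lattice is the sum of the translation lattice of $W$ and the lattice of central cocharacters of $G$. So Theorem~\ref{thm:main} and Proposition~\ref{prop:ss}(1) apply to $\cH^0$.
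\end{proof}

\begin{rem}\label{rem:Abe}
Let $G$ be reductive. For simple modules, our definition of supersingularity agrees with the usual one, by Proposition~\ref{prop:type} and \cite[Lemma~4.21]{Abe}. Let $(P,\sigma,Q)$ be a triple in the sense of \cite{Abe}. Put $J=-w_\Delta(\Delta_P)$ and $K=-w_\Delta(\Delta_Q)$, and let $\sigma'$ be the conjugate of $\sigma$ by $n_{w_\Delta w_{\Delta_P}}$. The module $I_P(\sigma)$ of \cite{Abe} is isomorphic to $I_J(\sigma')$ by \cite[Proposition~4.15]{Abe}. By \cite[Lemma~4.23]{Abe}, the summands of its subquotient $I(P,\sigma,Q)$ are those indexed by $X_K$. Hence $I(P,\sigma,Q)\simeq I(J,\sigma',K)$.
\end{rem}

\end{document}
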